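\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Seifert fibered spaces in $S^4$ and the expansion conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y=F(e;\frac{p_1}{q_1},\dots,\frac{p_k}{q_k})$ be a Seifert fibered space with orientable base and positive Euler invariant. Issa and McCoy decided when $Y$ embeds smoothly in $S^4$ for $e>k/2$, and conjectured that every such space over $S^2$ which embeds arises by expansions from one with $e=1$ which embeds. We extend their classification to $e\geq k/2$. We also prove the conjecture for embeddings in homology $4$-spheres, for all $e$, $k$ and $F$, unless three of the fractions $\frac{p_i}{q_i}$ belong to one of two explicit one-parameter families. The main tool is a bound on the twisted signatures of definite $4$-manifolds bounded by lens spaces, valid for characters of any order.
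\end{abstract}

\maketitle

\section{Introduction}

A closed $3$-manifold embedded in $S^4$ cuts it into two pieces, and most obstructions to embedding come from studying these pieces. For Seifert fibered spaces this was done by Crisp and Hillman using the $G$-signature theorem \cite{CH}, and by Donald \cite{Don} and Issa and McCoy \cite{IM} using Donaldson's diagonalization theorem. The subject is surveyed in \cite{AMP,Hi2}.

We use the notation of \cite{IM}. Throughout,
\[
Y=F\Big(e;\frac{p_1}{q_1},\dots,\frac{p_k}{q_k}\Big),\qquad k\ge1,\qquad \frac{p_i}{q_i}>1,\qquad \varepsilon(Y):=e-\sum_{i=1}^k\frac{q_i}{p_i}>0,
\]
is a Seifert fibered space over a closed orientable surface $F$. An \emph{expansion} of $Y$ is obtained by increasing $e$ by one and adding the two fractions $\frac{p_j}{q_j}$ and $\frac{p_j}{p_j-q_j}$ for some $j$. An \emph{iterated expansion} is the result of a possibly empty sequence of expansions. Every expansion of $Y$ embeds in $Y\times[0,1]$ \cite[Lemma~1.6]{IM}.

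Issa and McCoy showed that $e\le\frac{k+1}{2}$ if $Y$ embeds smoothly in $S^4$, and classified the spaces attaining equality \cite[Theorem~1.1]{IM}. For $e=\frac k2$ one family was left undecided, namely the iterated expansions of
\[
F\Big(2;\frac pq,\frac rs,pr,\frac{pr}{pr-1}\Big),\qquad\text{where }\ \frac qp+\frac sr=1-\frac1{pr}.
\]
They excluded these when $F=S^2$ and $pr$ is even \cite[Theorem~1.2 and Proposition~1.7]{IM}. We complete the classification in this range.

\begin{thm}\label{thm:half}
If $e\ge\frac k2$, then the following are equivalent:
\begin{enumerate}[(i)]
\item $Y$ embeds smoothly in $S^4$,
\item $Y$ embeds smoothly in a homology $4$-sphere,
\item $Y$ is an iterated expansion of $F(1;\frac a{a-1})$ for an integer $a\ge2$, or of $F(1;\frac pq,\frac rs)$ with $\frac qp+\frac sr=1-\frac1{pr}$.
\end{enumerate}
\end{thm}

For smaller $e$ a classification would have to include the Brieskorn spheres which embed, and these are not known. Instead, Issa and McCoy conjectured that the problem reduces to the case $e=1$: a space over $S^2$ should embed in $S^4$ exactly when it is an iterated expansion of a space with $e=1$ which embeds in $S^4$ \cite[Conjecture~1.8]{IM}. Our main result establishes this reduction for homology $4$-spheres, provided that $Y$ avoids the following configurations.

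\begin{mydef}\label{def:special}
A \emph{special triple} is a set of fractions of one of the forms
\[
\Big\{2,\frac{4m}{m-1},\frac{4m}{m+1}\Big\}\ \text{ with } m\equiv\pm1\bmod 8,\qquad
\Big\{3,\frac{3m}{m-1},\frac{3m}{m+1}\Big\}\ \text{ with } m\equiv\pm1\bmod 6,
\]
where $m>1$.
\end{mydef}

\begin{thm}\label{thm:main}
Suppose that no three of the fractions $\frac{p_i}{q_i}$ form a special triple. Then $Y$ embeds smoothly in a homology $4$-sphere if and only if it is an iterated expansion of a space with $e=1$ which embeds smoothly in a homology $4$-sphere.
\end{thm}

The multiplicities in a special triple are $(2,m,2m)$ or $(3,m,3m)$. So the hypothesis holds if none of the fractions equals $2$ or $3$, and also if the $p_i$ have a common factor. It holds as well for the double branched covers of pretzel links, where every $q_i$ is $1$ or $p_i-1$. Expansion preserves $k-2e$, so under this hypothesis the next case, $e=\frac{k-1}2$, is reduced to spaces with three exceptional fibers.

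Theorem~\ref{thm:main} falls short of the full conjecture in two ways. First, we do not know whether special triples can produce counterexamples. For instance, we cannot decide whether $S^2(2;3,\frac52,\frac{15}4,\frac{15}{11},4)$ embeds. Second, even when $Y$ lies in $S^4$, we embed the space with $e=1$ only in a homology $4$-sphere. For general $3$-manifolds this is a weaker property \cite{McD}.

The proofs begin by removing the genus of the base, whose role was left open in \cite[Section~7]{IM}.

\begin{prop}\label{prop:genus}
The space $Y$ embeds smoothly in a homology $4$-sphere if and only if the space $S^2(e;\frac{p_1}{q_1},\dots,\frac{p_k}{q_k})$ does.
\end{prop}

Issa and McCoy associate to an embedding two partitions $P_1$ and $P_2$ of $\{1,\dots,k\}$, one for each side. In each partition all classes $C$ but one are \emph{complementary}, meaning that $\sum_{i\in C}\frac{q_i}{p_i}=1$. They conjectured that complementary classes always have two elements. Both theorems above are deduced from the following result in this direction.

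\begin{thm}\label{thm:classes}
Suppose that $F=S^2$ and that $Y$ is smoothly embedded in a homology $4$-sphere. Then every complementary class of $P_1$ or $P_2$ either has two elements, or has three elements whose fractions form a special triple.
\end{thm}

Our obstruction is a signature bound. Let $V$ be a compact connected oriented smooth $4$-manifold whose boundary is a disjoint union of lens spaces. The \emph{support} of a character $\chi\colon H_1(V)\to U(1)$ is the set of boundary components on which it is non-trivial. We call $\chi$ \emph{indecomposable} if it is non-trivial and is not a product of two non-trivial characters with disjoint supports. Let $\sigma(V,\chi)$ be the signature of $V$ with coefficients twisted by $\chi$.

\begin{thm}\label{thm:signature}
Suppose that the intersection form of $V$ is definite and that $H_1(\partial V)\to H_1(V)$ is surjective. Then every indecomposable character $\chi$ satisfies
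\[
|\sigma(V,\chi)|+|\supp\chi|\le b_2(V)+2.
\]
\end{thm}

For a rational homology ball this reads $|\sigma(V,\chi)|\le1$, which is the inequality of Casson and Gordon \cite{CG}. The idea of using gauge theory to treat characters whose order is not a prime power is due to Fintushel and Stern \cite{FS87}, Mati\'c \cite{Ma} and Ruberman \cite{Ru}. We need the case $b_2^+(V)=1$, where a reducible connection can be perturbed away and the usual counting argument gives nothing. We get around this by using the fact that a real analytic curve has an even number of half-branches at each point \cite{Mi,Su}.

\subsection*{Structure}
Section~\ref{sec:homology} proves Proposition~\ref{prop:genus} and describes the characters which extend over the two sides of an embedding. Theorem~\ref{thm:signature} is proved in Section~\ref{sec:signature}, which can be read independently. In Section~\ref{sec:application} we apply it to complementary classes, and in Section~\ref{sec:mubar} we use spin structures to finish the proof of Theorem~\ref{thm:classes}. Section~\ref{sec:undo} shows how to undo an expansion and deduces Theorems~\ref{thm:half} and~\ref{thm:main}.

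\subsection*{Conventions and notation}
Manifolds and embeddings are smooth, and homology has integer coefficients unless others are shown. We write $\theta_i=q_i/p_i$ and $L=\operatorname{lcm}(p_1,\dots,p_k)$. The fractional part of $x$ is $\{x\}$. Results of \cite{IM} are numbered as in the arXiv version of October 2018.

\section{Homological consequences of embedding in a homology $4$-sphere}\label{sec:homology}

In this section we reduce to the base surface $S^2$ and express the partitions of \cite{IM} in terms of characters.

The space $Y$ bounds a positive definite star-shaped plumbing $X$. Its central vertex $\nu$ has weight $e$ and is represented by a copy of $F$. The weights on the $i$th leg are the entries of the negative continued fraction of $p_i/q_i$, starting at the \emph{leading vertex}, which is adjacent to $\nu$. Adjacent vertices have pairing $-1$.

Suppose that $Y$ splits a homology $4$-sphere into pieces $U_1$ and $U_2$, which we orient so that $\partial U_i=-Y$. The Mayer--Vietoris sequence gives $H^3(U_i)=0$ and an isomorphism
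\begin{equation}\label{eq:split}
H_1(Y)\xrightarrow{\ \cong\ } H_1(U_1)\oplus H_1(U_2).
\end{equation}
By duality the two summands have isomorphic torsion subgroups. Moreover $W_i=X\cup_YU_i$ is positive definite with $b_2(W_i)=b_2(X)$. See \cite[Proposition~3.2 and the proof of Theorem~5.2]{IM}, where only the homology of $S^4$ is used.

The first step of the next proof recovers Hillman's observation that both pieces have Euler characteristic one \cite{Hi1}.

\begin{proof}[Proof of Proposition~\ref{prop:genus}]
Let $Y_0=S^2(e;\frac{p_1}{q_1},\dots,\frac{p_k}{q_k})$ and let $g$ be the genus of $F$. The ``if'' direction holds because $Y$ embeds in $Y_0\times[0,1]$; see \cite[Lemma~3.2]{CH} and \cite[proof of Proposition~7.2]{IM}.

Suppose that $Y$ embeds. Since $\varepsilon(Y)\neq0$, we have $H^1(F)\cong H^1(X)\cong H^1(Y)$. Hence any two classes $\alpha,\beta\in H^1(U_i)$ extend over $W_i$. The class $\alpha\cup\beta$ has square zero, so it is torsion because $W_i$ is definite. In particular it vanishes on $F$. Thus $H^1(F)=H^1(U_1)\oplus H^1(U_2)$ is a splitting into isotropic subgroups, and both must be Lagrangian.

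Let $D\subset F$ be a disk containing the cone points, and let $\alpha_1,\dots,\alpha_g$ be a basis of $H^1(U_1)$. This extends to a symplectic basis of $H^1(F)$, so there are disjoint simple closed curves $a_1,\dots,a_g\subset F\setminus D$ with $\alpha_i(a_j)=\delta_{ij}$. The torus over $a_j$ has a neighborhood $a_j\times S^1\times[0,1]$ in $Y$. Attach $D^2\times S^1\times[0,1]$ to $U_1$ along each of these neighborhoods, and call the result $U_1'$. On the boundary this surgers the base along the $a_j$ and preserves the exceptional fibers and the Euler invariant. So $\partial U_1'=-Y_0$, by an identification which is the identity over $D$. The Euler characteristic is unchanged. The curves $a_j$ form a basis of $H_1(U_1)/\tor$, so $\tor H_1(U_1)\to H_1(U_1')$ is an isomorphism. Construct $U_2'$ in the same way.

The group $\tor H_1(Y)$ is generated by curves lying over $D$. By \eqref{eq:split}, the map $H_1(Y_0)\to H_1(U_1')\oplus H_1(U_2')$ is therefore surjective. So $U_1'\cup_{Y_0}-U_2'$ has trivial first homology and Euler characteristic two, and is a homology $4$-sphere.
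\end{proof}

For the rest of this section $F=S^2$. Then each $U_i$ is a rational homology ball, $H_1(W_i)=0$ by \eqref{eq:split}, and $H_2(W_i)$ has an orthonormal basis by Donaldson's theorem \cite{D87}. The position of the sublattice $\Lambda=H_2(X)$ is described by the following result.

\begin{thm}[{\cite[Lemma~5.3]{IM}}]\label{thm:IM}
For $i=1,2$ there are a partition $P_i$ of $\{1,\dots,k\}$ into $e$ classes and orthonormal vectors $e_C\in H_2(W_i)$, $C\in P_i$, with the following properties.
\begin{enumerate}
\item The central vertex is $\nu=\sum_Ce_C$. The vector $e_C$ has pairing $-1$ with the leading vertices of the legs in $C$, and is orthogonal to all other non-central vertices.
\item The sum $\sum_{j\in C}\theta_j$ equals $1-\frac1L$ for one class, and equals $1$ for all the others.
\end{enumerate}
\end{thm}

In particular $\varepsilon(Y)=1/L$. Let $h\in H_1(Y)$ be the class of a regular fiber, and let $\mu_j$ be the meridian of the $j$th leading vertex. Then $H_1(Y)$ is generated by $h$ and the classes $c_j$ of the exceptional fibers, with relations $p_jc_j=h$ and $\sum_j\mu_j=eh$, where $\mu_j=q_jc_j$. These relations imply $h=L\varepsilon(Y)h=0$. So recording the values $x_j=x(\mu_j)$ identifies the group of characters $x\colon H_1(Y)\to\Q/\Z\subset U(1)$ with
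\[
G_0=\Big\{x\in G:\sum_jx_j=0\Big\},\qquad\text{where }\ G=\bigoplus_{j=1}^k\tfrac1{p_j}\Z/\Z.
\]
The group $G$ carries a non-degenerate symmetric pairing $\lambda$, given by $\lambda(x,y)=\sum_jn_jy_j$ when $x_j=n_j\theta_j$. For $J\subseteq\{1,\dots,k\}$, let $G_J$ be the subgroup of elements supported in $J$. Let $\theta_J\in G_J$ be the element with coordinates $\theta_j$ for $j\in J$. Finally, let $M_i\subseteq G_0$ consist of the characters which extend over $U_i$. By \eqref{eq:split} the extensions are unique and
\begin{equation}\label{eq:M}
G_0=M_1\oplus M_2.
\end{equation}

\begin{lemma}\label{lem:characters}
For $i=1,2$ the following hold.
\begin{enumerate}
\item The subgroup $M_i$ is its own annihilator in $G_0$ with respect to $\lambda$.
\item If $C\in P_i$ is complementary, then $\theta_C\in M_i$.
\item If $x\in M_i$ and $C\in P_i$, then $\sum_{j\in C}x_j=0$.
\end{enumerate}
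\end{lemma}

\begin{proof}
We have $H_1(Y)=\Lambda^*/\Lambda$ and $H_1(U_i)=\Lambda^*/H_2(W_i)$, where the meridians correspond to the basis dual to the vertices. A vector $z=\sum z_vv\in\Lambda^*$ defines the character taking the meridian of $v$ to $z_v$. This identifies $G_0$ with $\Lambda^*/\Lambda$. As $H_2(W_i)$ is self-dual, $M_i$ is identified with $H_2(W_i)/\Lambda$, and is its own annihilator under the pairing $z\cdot z'\bmod\Z$.

Let $w_j$ be the rational combination of the vertices of the $j$th leg which has pairing $1$ with the leading vertex and $0$ with the rest of that leg. Its coefficient on the leading vertex is $w_j\cdot w_j=\theta_j$, so $w_j\cdot\nu=-\theta_j$. Hence $(n_j\theta_j)_j\in G_0$ is represented by $\sum n_jw_j$, and the pairing above is $\lambda$. This proves (1).

If $C$ is complementary, then $e_C$ and $-\sum_{j\in C}w_j$ have the same pairing with every vertex. So they are equal, which gives (2). For complementary $C$, statement (3) says that $\lambda(\theta_C,x)=0$. For the remaining class it then follows from $x\in G_0$.
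\end{proof}

\section{An obstruction from twisted signatures}\label{sec:signature}

In this section we prove Theorem~\ref{thm:signature}. We start with a finite-dimensional statement, which may be regarded as a real analytic refinement of the Borsuk--Ulam theorem. Given an involution $\iota$, we call a map $f$ \emph{even} if $f\circ\iota=f$ and \emph{odd} if $f\circ\iota=-f$.

\begin{lemma}\label{lem:parity}
Let $N$ be a real analytic manifold of dimension greater than $m$, with an analytic involution $\iota$ having a unique fixed point $o$. Let $f\colon N\to\R^b$ be an even analytic map and $g\colon N\to\R^m$ an odd analytic map. Suppose that $R=\{f=0,\ g=0\}$ is compact and contains $o$. Then there is an analytic arc $\gamma$ with $\gamma(0)=o$ and $\gamma(-t)=\iota\gamma(t)$, such that $f\circ\gamma$ is not identically zero and
\[
|g(\gamma(t))|=O\big(|f(\gamma(t))|^2\big)\quad\text{as }t\to0.
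\]
\end{lemma}

We allow $b=0$, in which case the lemma says that the hypotheses cannot hold.

\begin{proof}
By appending zero coordinates to $g$ we may assume that $\dim N=m+1$. Choose an analytic embedding $j\colon N\to\R^r$ \cite{Gr}. Then $\phi=j-j\circ\iota$ is odd and vanishes only at $o$. For a linear map $T\colon\R^r\to\R^m$, put $g_T=g-|f|^2T\phi$. The map $(x,T)\mapsto g_T(x)$ is a submersion wherever $f(x)\ne0$. By Sard's theorem we can fix $T$ so that
\[
\Delta=\{g_T=0,\ f\neq0\}
\]
is a transversely cut out $1$-manifold. It is invariant under $\iota$, and $R=\{f=0,\ g_T=0\}$.

Let $K$ be a compact invariant neighborhood of $R$. Choose a regular value $\delta>0$ of $|f|^2$ on $\Delta$, so small that $\{g_T=0,\ |f|^2\le\delta\}$ misses the frontier of $K$. Let $\Delta_\delta$ be the finite set $\Delta\cap K\cap\{|f|^2=\delta\}$.

\begin{claim}
We have $|\Delta_\delta|\equiv2\bmod4$.
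\end{claim}

To see this, make $g_T$ transverse to zero by a smooth odd perturbation supported in the interior of $K\cap\{|f|^2<\delta\}$. This is possible because $\iota$ acts freely away from $o$, while near $o$ we can take coordinates in which $\iota=-1$ and add a linear map. The new zero set in $K\cap\{|f|^2\le\delta\}$ is a compact $1$-manifold with boundary $\Delta_\delta$, on which $\iota$ has one fixed point. Its quotient is a compact $1$-manifold with $\frac12|\Delta_\delta|+1$ boundary points. This proves the claim.

The set $\Delta$ is semianalytic of dimension one. So near any point $x\in R$ it is a finite, possibly empty, union of half-branches ending at $x$. Each half-branch is the image of $t>0$ under a Puiseux parametrization $\gamma(t)$, that is, an analytic germ with $\gamma(0)=x$ whose complexification is injective. This germ is unique up to analytic reparametrization; see \cite{BM} and \cite[Section~3]{Mi}. By analyticity $g_T\circ\gamma$ vanishes identically and $|f\circ\gamma|^2$ has an isolated zero. Hence the image of $t<0$ is a second half-branch of $\Delta$. Thus the half-branches are grouped into pairs, which we call branches.

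As $R$ is compact, there are finitely many branches, and for small $\delta$ the set $\Delta_\delta$ consists of one point on each half-branch. By the claim the number of branches is odd. So some branch $\gamma$ is preserved by $\iota$. Then $\gamma(0)=o$ and $\iota\circ\gamma=\gamma\circ\tau$ for an analytic involution $\tau$ of $(\R,0)$. Since $o$ is the only fixed point, $\tau$ is not the identity, so $\tau'(0)=-1$. Taking $t-\tau(t)$ as a new parameter gives $\gamma(-t)=\iota\gamma(t)$. The estimate holds because $g=|f|^2T\phi$ along $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signature}]
Let $Z$ be the closed orbifold obtained by coning off the boundary components of $V$, equipped with an orbifold metric. It has $b_1(Z)=0$. The character $\chi$ defines a flat Hermitian orbifold line bundle over $Z$, also denoted by $\chi$. Let $b_1^\chi$ and $b_\pm^\chi$ be the complex dimensions of the spaces of harmonic $1$-forms and of harmonic self-dual and anti-self-dual $2$-forms with values in $\chi$. A cone contributes one to the twisted Euler characteristic if $\chi$ is trivial on it, and zero otherwise. Therefore
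\[
b_+^\chi+b_-^\chi-2b_1^\chi=b_2(V)+2-|\supp\chi|,\qquad b_+^\chi-b_-^\chi=\sigma(V,\chi).
\]
So the theorem is equivalent to the two inequalities $b_1^\chi\le b_\pm^\chi$. The hypotheses do not depend on the orientation, so it suffices to assume that $b_1^\chi>b_+^\chi$ and derive a contradiction.

\smallskip\noindent\emph{Step 1: the configuration space.}
We use the standard local theory of connections \cite[Chapter~4]{DK} in its orbifold form \cite{FS85}. Let $E=\chi\oplus\C$, with its flat connection $A_0$. The bundle of trace-free skew-Hermitian endomorphisms splits as $\ad E=\R\oplus\chi$. Fix a cone point $z_0$ in the support of $\chi$, and the standard basis of the fiber $E_{z_0}$ in a uniformizing chart. Let $\mathcal A$ be the space of unitary $L^2_3$ connections on $E$ which induce the same connection on $\det E$ as $A_0$. Let $\mathcal G_0$ be the group of $L^2_4$ gauge transformations of determinant one which are the identity at $z_0$.

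The group $\mathcal G_0$ acts freely, and $\mathcal B=\mathcal A/\mathcal G_0$ is a Hilbert manifold. The self-dual curvature $F_A^+$ is a Fredholm section of a bundle $\mathcal E\to\mathcal B$ with fiber $L^2_2(\Lambda^+\otimes\ad E)$. All of these are real analytic, since the gauge action and the curvature are analytic and the slice charts come from the implicit function theorem. The Chern--Weil formula gives
\begin{equation}\label{eq:CW}
\|F_A^+\|_{L^2}=\|F_A^-\|_{L^2}\qquad\text{for all }A\in\mathcal A.
\end{equation}
So the zero set $R$ of the section consists of flat connections. Holonomy identifies it with a closed set of representations $\pi_1(V)\to U(2)$, and it is compact.

The gauge transformation $\operatorname{diag}(i,-i)$ normalizes $\mathcal G_0$ and induces an involution $\iota$ of $\mathcal B$ and $\mathcal E$. It preserves the section, fixes $o=[A_0]$, and acts on $\ad E=\R\oplus\chi$ as $(+1,-1)$. Since $\chi$ is non-trivial at $z_0$, every gauge transformation of determinant one is diagonal there. It therefore agrees at $z_0$ with a unique element of the stabilizer of $A_0$. Consequently a neighborhood of $A_0$ in the slice $A_0+\ker d_{A_0}^*$ is an invariant chart for $\mathcal B$. The derivative of the section at $o$ has kernel $H^1(Z;\chi)$ and cokernel $H^+(Z;\R)\oplus H^+(Z;\chi)$.

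\smallskip\noindent\emph{Step 2: the only point of $R$ with diagonal holonomy is $o$.}
Suppose that $[A]\in R$ has holonomy $\chi_1\oplus\chi_2$. Then $\chi_1\chi_2=\chi$. The representation of each local group is prescribed by $E$, so on each boundary component $\{\chi_1,\chi_2\}=\{\chi,1\}$. Thus $\chi_1$ and $\chi_2$ have disjoint supports, and $\chi_1$ is non-trivial at $z_0$. As $\chi$ is indecomposable, $\chi_2=1$ and $[A]=o$. In particular, $o$ is the only fixed point of $\iota$ in $R$.

\smallskip\noindent\emph{Step 3: reduction to finite dimensions.}
Choose a small ball in the smooth part of $Z$, a path from $z_0$ to its center, a smooth self-dual form $\alpha$ supported in the ball, and $u\in\ad E_{z_0}$. Parallel transport of $u$ along the path and then along radii gives a section $u_A$ over the ball. The assignment $A\mapsto\alpha\otimes u_A$ defines a section of $\mathcal E$. It is analytic, as parallel transport is a convergent power series in the connection form. It is even if $u$ is diagonal and odd if $u$ is off-diagonal. At each point of $R$ these sections span an $L^2$-dense subspace of the fiber, so they span the cokernel of the derivative of $F^+$.

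Choose even sections $\psi_1,\dots,\psi_b$ whose values at $o$ project to a basis of $H^+(Z;\R)$. At $o$, the odd sections span $H^+(Z;\chi)$. At any other point of $R$ the odd analytic sections span the whole cokernel. Indeed, by Step~2 the real or imaginary part of an off-diagonal entry of some holonomy is an odd analytic function which does not vanish at that point, and we can multiply the even sections by it. By compactness there are odd analytic sections $\eta_1,\dots,\eta_m$ which together with the $\psi_j$ span the cokernel at every point of $R$.

Consider the solutions $([A],f,g)\in\mathcal B\times\R^b\times\R^m$ of
\begin{equation}\label{eq:thick}
F_A^+=\sum_jf_j\psi_j(A)+\sum_jg_j\eta_j(A).
\end{equation}
Near $R=R\times\{0\}\times\{0\}$ they form a finite-dimensional analytic manifold, with the involution $([A],f,g)\mapsto(\iota[A],f,-g)$. Its dimension at $o$ is $m+2(b_1^\chi-b_+^\chi)>m$. An invariant tangent vector at $o$ consists of a real $1$-form $a$ and a vector $f$ with $d^*a=0$ and $d^+a=\sum f_j\psi_j(A_0)$. This forces $f=0$, and then $a=0$ because $b_1(Z)=0$. So $o$ is an isolated fixed point. The other fixed points form a closed set disjoint from $R$. Remove them, and let $N$ be the component containing $o$. Then $N$ and the coordinate functions $f$ and $g$ satisfy the hypotheses of Lemma~\ref{lem:parity}.

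\smallskip\noindent\emph{Step 4: the leading term of the curvature.}
Represent the arc given by Lemma~\ref{lem:parity} by connections $A_t$ in the slice, so that $A_{-t}=\iota A_t$. Along the arc $f$ is an even function of $t$ which is not identically zero. So $f=ct^{2d}+O(t^{2d+2})$ with $c\ne0$ and $d\ge1$, and $g=O(t^{4d})$. By \eqref{eq:thick},
\[
F_{A_t}^+=t^{2d}\omega+O(t^{2d+1}),\qquad\text{where }\ \omega=\sum_jc_j\psi_j(A_0)\notin\operatorname{im}d^+.
\]
By \eqref{eq:CW}, the power series for the whole curvature then has the form $F_{A_t}=t^{2d}\Phi+O(t^{2d+1})$, where $\Phi^+=\omega$ and $\|\Phi^-\|_{L^2}=\|\Phi^+\|_{L^2}$. Since the exponent $2d$ is even, $\iota\Phi=\Phi$. Thus $\Phi$ is an ordinary real $2$-form with $\int_Z\Phi\wedge\Phi=0$. The leading term of the Bianchi identity shows that $d\Phi=0$. Since the intersection form is definite, $\Phi$ is exact. But then $\omega=\Phi^+$ lies in the image of $d^+$, a contradiction.
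\end{proof}

\section{Applications of Theorem~\ref{thm:signature}}\label{sec:application}

In this section and the next, $F=S^2$ and $Y$ is embedded in a homology $4$-sphere. We fix one side and drop the subscript from $U_i$, $W_i$, $P_i$ and $M_i$.

Let $V$ be obtained from $W$ by removing the interiors of the $k$ linear plumbings given by the legs. It is positive definite with $b_2(V)=1$. Its $j$th boundary component is a lens space whose fundamental group is generated by $\mu_j$. Since $V$ is the union of $U$ and a disk bundle over a sphere with $k$ holes, $H_1(V)=H_1(U)/\langle h\rangle=H_1(U)$. So $H_1(V)$ is generated by the $\mu_j$, and its group of characters is $M$. Theorem~\ref{thm:signature} gives
\begin{equation}\label{eq:bound}
|\sigma(V,x)|+|\supp x|\le3\qquad\text{for every indecomposable }x\in M.
\end{equation}

\begin{lemma}\label{lem:three}
A complementary class $C\in P$ has at most three elements. If it has three, then its multiplicities are $bc$, $ca$ and $ab$ for pairwise coprime integers $1\le a<b<c$.
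\end{lemma}

\begin{proof}
By Lemma~\ref{lem:characters} we have $\theta_C\in M$. If $J$ is a non-empty proper subset of $C$, then $0<\sum_{j\in J}\theta_j<1$, so $\theta_J\notin G_0$. Hence $\theta_C$ is indecomposable, and $|C|\le3$ by \eqref{eq:bound}.

Every element of $M$ is a sum of indecomposable ones. The support of an indecomposable element has at most three points, and by Lemma~\ref{lem:characters}(3) it meets no class in exactly one point. So it lies in a single class. Thus $M$ is the direct sum of the groups $M\cap G_D$ for $D\in P$.

Let $M_C=M\cap G_C$, and suppose that $x\in G_C$ annihilates $M_C$. Then $x$ annihilates $\theta_C$, so $x\in G_0$. It also annihilates $M$, so $x\in M_C$ by Lemma~\ref{lem:characters}(1). Therefore $M_C$ is its own annihilator in $G_C$, and $G_C/M_C\cong\operatorname{Hom}(M_C,\Q/\Z)\cong M_C$.

The element $\theta=(\theta_1,\dots,\theta_k)$ has order $L$ and coordinate sum $-1/L$. So $G=M_1\oplus M_2\oplus\langle\theta\rangle$ by \eqref{eq:M}. It follows that $M_C$ is a direct summand of $G$, and hence of $G_C$. We conclude that
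\[
\bigoplus_{j\in C}\Z/p_j\Z\cong M_C\oplus M_C.
\]
If $|C|=3$, this means that each prime divides either none of the three multiplicities, or exactly two of them and to the same power. This gives pairwise coprime $a$, $b$ and $c$. They are distinct because all multiplicities exceed one.
\end{proof}

Now let $C=\{1,2,3\}$ be complementary. Call an integer $n$ \emph{regular} if none of $n\theta_1,n\theta_2,n\theta_3$ is an integer. For regular $n$ put
\[
s(n)=\{n\theta_1\}+\{n\theta_2\}+\{n\theta_3\}\in\{1,2\}.
\]

\begin{lemma}\label{lem:alternate}
As $n$ runs through the regular integers in increasing order, $s(n)$ takes the values $1$ and $2$ alternately.
\end{lemma}

\begin{proof}
Put $\sigma(n)=\sigma(V,n\theta_C)$. If $n$ is regular, then $n\theta_C$ has support $C$. It is indecomposable, because no element of $G_0$ is supported at a single point. So $\sigma(n)=0$ by \eqref{eq:bound}.

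On the other hand, the cone replacing the $j$th linear plumbing is the quotient of $\C^2$ in which $\mu_j$ acts as $\operatorname{diag}(\zeta,\zeta^{-q_j})$, where $\zeta=e^{2\pi i/p_j}$. The signature formula for lens spaces \cite{APS,CG} gives, for every $n$,
\[
\sigma(n)=1-\sum_{j=1}^3\frac2{p_j}\sum_{l=1}^{p_j-1}\cot\frac{\pi l}{p_j}\,\cot\frac{\pi lq_j}{p_j}\,\sin^2\frac{\pi lnq_j}{p_j}.
\]
Let $((x))=\{x\}-\frac12$ for $x\notin\Z$ and $((x))=0$ for $x\in\Z$. We use the identities
\begin{gather*}
2\cot t\,\big(\sin^2nt-\sin^2(n-1)t\big)=\sin2nt+\sin2(n-1)t,\\
\Big(\Big(\frac up\Big)\Big)=-\frac1{2p}\sum_{l=1}^{p-1}\cot\frac{\pi l}p\,\sin\frac{2\pi lu}p.
\end{gather*}
They show that $\sigma(n)-\sigma(n-1)=\delta(n)+\delta(n-1)$, where $\delta(n)=2\sum_j((n\theta_j))$. If $n$ is regular, then $\delta(n)=2s(n)-3$. Otherwise one of the three terms vanishes and the other two cancel, so $\delta(n)=0$. For consecutive regular integers $n<n'$ we obtain $0=\sigma(n')-\sigma(n)=\delta(n)+\delta(n')$, that is, $s(n)+s(n')=3$.
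\end{proof}

Few triples satisfy the conclusions of these two lemmas.

\begin{lemma}\label{lem:arithmetic}
The set $\{\theta_1,\theta_2,\theta_3\}$ is either $\{\frac12,\frac{m-1}{4m},\frac{m+1}{4m}\}$ with $m\ge3$ odd, or $\{\frac13,\frac{m-1}{3m},\frac{m+1}{3m}\}$ with $m\ge4$ not divisible by $3$.
\end{lemma}

\begin{proof}
Order the fibers so that $(p_1,p_2,p_3)=(bc,ca,ab)$, and put $(d_1,d_2,d_3)=(a,b,c)$. Then
\begin{equation}\label{eq:sum}
aq_1+bq_2+cq_3=abc.
\end{equation}

\begin{claim}
Let $\{i,j,l\}=\{1,2,3\}$. If $u$ and $v$ are positive integers and $d_i$ divides $ud_j+vd_l$, then $d_iq_i\le ud_j+vd_l$.
\end{claim}

Suppose not, and put $y_j=u/p_j$, $y_l=v/p_l$ and $y_i=y_j+y_l$. Then $y_i\in\frac1{p_i}\Z$ and $0<y_i<\theta_i$. The group $G_C\cap G_0$ has order $abc$, so it is generated by $\theta_C$. Hence there is an $n$ for which the fractional parts of $n\theta_i,n\theta_j,n\theta_l$ are $1-y_i,y_j,y_l$. The numbers $\theta_i-y_i$, $\theta_j+y_j$ and $\theta_l+y_l$ are positive with sum one, so they are the fractional parts for $n+1$. Thus $n$ and $n+1$ are regular and $s(n)=s(n+1)=1$. This contradicts Lemma~\ref{lem:alternate} and proves the claim.

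We apply the claim with one coefficient equal to $1$ and the other as small as possible. This gives
\begin{equation}\label{eq:q}
bq_2\le c+(b-1)a,\qquad cq_3\le b+(c-1)a.
\end{equation}
If $a\ge2$, it also gives $aq_1\le c+(a-1)b$. Adding these inequalities and using \eqref{eq:sum} yields $c(t-2)\le2t$, where $t=a(b-1)\ge4$. So $c\le4$, which is impossible for pairwise coprime $2\le a<b<c$.

Hence $a=1$. Then \eqref{eq:q} gives $q_3=1$ and $bq_2\le b+c-1$, and the claim gives $q_1\le b+c$. By \eqref{eq:sum} we have $(b-3)c\le2b-1$, so $b\le4$. If $b=4$, then $c\in\{5,7\}$ and $2c-4\le4q_2\le c+3$. This leaves only $(\theta_1,\theta_2,\theta_3)=(\frac7{20},\frac25,\frac14)$. Here $3$ and $6$ are consecutive regular integers with $s(3)=s(6)=1$, again a contradiction.

So $b\in\{2,3\}$. Put $r=4$ if $b=2$ and $r=3$ if $b=3$, so that $\frac1b+\frac2r=1$. With $d=rq_2-c$ we have
\[
\theta_1=\frac1r-\frac d{rc},\qquad\theta_2=\frac1r+\frac d{rc},\qquad\theta_3=\frac1b,\qquad0<|d|<c.
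\]
It remains to show that $|d|=1$, since we can then take $m=c$.

The regular integers in the range $0<n<c$ are those with $n\equiv\pm1\bmod r$. As $s(1)=1$, Lemma~\ref{lem:alternate} shows that in this range $s(n)=1$ for $n\equiv1$ and $s(n)=2$ for $n\equiv-1$. For a regular $n\equiv1\bmod r$, we have $s(n)=1$ exactly when the distance from $nd/rc$ to $\Z$ is less than $1/r$. Since $s(-n)=3-s(n)$, this distance is less than $1/r$ for every regular $n$ in the range.

We deduce by induction that $n|d|<c$ for all such $n$. This holds for $n=1$. If it holds for $n$, and $n'<c$ is the next regular integer, then $n'\le(r-1)n$. So $n'|d|/rc<1-1/r$, and the condition on the distance forces $n'|d|<c$. The largest regular integer below $c$ is at least $c-2$, so $|d|=1$ if $c\ge4$. If $c=3$, then $b=2$ and $d$ is odd with $|d|<3$, so again $|d|=1$.
\end{proof}

\section{The Neumann--Siebenmann invariant}\label{sec:mubar}

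We now obtain the congruences in Definition~\ref{def:special}, following the method of \cite[Section~8]{IM}. Spin structures on $Y$ correspond to \emph{characteristic subsets}, that is, sets of vertices whose sum is a characteristic vector of $\Lambda$. Changing the spin structure by $x\in H^1(Y;\Z/2)$ changes the subset exactly at the vertices on whose meridians $x$ is non-zero. The manifold $U$ is a spin rational homology ball with $H^3(U)=0$. We use the following facts.
\begin{enumerate}[(a)]
\item If some $p_j$ is even, then no characteristic subset contains $\nu$ \cite[Lemma~8.7]{IM}. Each one therefore restricts to a characteristic subset of every leg.
\item If a spin structure extends over $U$, then its Neumann--Siebenmann invariant vanishes \cite{Ue}. This means that the total weight of its characteristic subset equals the rank of $\Lambda$.
\item For such a spin structure, each unit vector of $H_2(W)$ pairs non-trivially with exactly one vertex of the characteristic subset \cite[Proposition~8.4]{IM}.
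\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
A complementary class has at least two elements. By Lemmas~\ref{lem:three} and~\ref{lem:arithmetic}, it suffices to rule out a class $C$ of the first kind in Lemma~\ref{lem:arithmetic} with $m\equiv\pm3\bmod8$, or of the second kind with $m$ even. In both cases $\theta_C$ has even order, and its multiple of order two is supported on the two legs of $C$ with even multiplicity. This multiple lies in $M$. So two spin structures extend over $U$ whose characteristic subsets $S$ and $S'$ differ only on these two legs, and differ at both of their leading vertices.

Suppose that $C$ contains the fraction $3$. The corresponding leg is a single vertex of weight $3$, which belongs to both $S$ and $S'$ by (a). So one of $S$ and $S'$ contains two leading vertices of legs in $C$. Both pair non-trivially with $e_C$, contradicting (c). This excludes the second kind with $m$ even, and also the first kind with $m=3$.

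In the remaining case $C$ is of the first kind and $m=4v\pm1\ge5$ with $v$ odd. One of the two legs is a single vertex of weight $2$. So by (b), the weights of the restrictions of $S$ and $S'$ to the leg of multiplicity $2m$ differ by $2$. If $m=4v+1$, this leg is
\[
\frac{4m}{m+1}=[4,v+1,2]^-.
\]
Its characteristic subsets are the empty set and the pair of end vertices, of weights $0$ and $6$. If $m=4v-1$, then $v\ge3$ and the leg is
\[
\frac{4m}{m-1}=[5,\underbrace{2,\dots,2}_{v-2},3]^-.
\]
Its characteristic subsets are the vertices in even positions and the vertices in odd positions, of weights $v-1$ and $v+5$. In both cases the difference is $6$, a contradiction.
\end{proof}

\section{Constructing embeddings by undoing expansions}\label{sec:undo}

When all complementary classes are pairs and $e\ge2$, the space $Y$ is an expansion \cite[Lemma~6.1]{IM}. In this section we show that the smaller space also embeds. The construction uses the familiar cobordism which cancels two complementary fibers; compare \cite{Ace} and \cite[proof of Lemma~1.6]{IM}. On each side of the embedding we cancel a pair belonging to the partition of the \emph{other} side.

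\begin{prop}\label{prop:undo}
Suppose that $F=S^2$, that $e\ge2$, and that $Y$ is embedded in a homology $4$-sphere so that all complementary classes of $P_1$ and $P_2$ have two elements. Then $Y$ is an expansion of a space $Y'$ which embeds in a homology $4$-sphere.
\end{prop}

\begin{proof}
Each partition contains $e-1$ complementary pairs. Since $\sum\theta_j<e\le2(e-1)$, a pair of $P_1$ meets a pair of $P_2$. The two pairs are different, by Lemma~\ref{lem:characters}(2) and \eqref{eq:M}. So we may assume that $\{1,2\}\in P_1$ and $\{2,3\}\in P_2$. Then $\theta_1=\theta_3=1-\theta_2$. Deleting either pair and decreasing $e$ by one gives the same space $Y'$, and $Y$ is an expansion of $Y'$. As $\varepsilon$ and $L$ are unchanged, the regular fiber of $Y'$ is also null-homologous.

The space $S^2(1;\frac{p_1}{q_1},\frac{p_2}{q_2})$ is the boundary of $S^1\times D^3$. Both exceptional fibers represent a generator $t$ of $H_1(S^1\times D^3)$, and the regular fiber represents $p_1t$. Glue $S^1\times D^3$ to $Y'\times[0,1]$ by identifying fibered neighborhoods of regular fibers in $S^1\times S^2$ and $Y'\times\{1\}$. This gives a cobordism $K_{12}$ from $Y'$ to $Y$ with Euler characteristic zero and
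\[
H_1(K_{12})=H_1(Y')\oplus(\Z/p_1\Z)\,t.
\]
The map $H_1(Y)\to H_1(K_{12})$ is surjective. It takes $\mu_1$ and $\mu_2$ to $q_1t$ and $-q_1t$, and the other $\mu_j$ to the corresponding classes of $Y'$. So a character of $K_{12}$ is determined by an element $x\in G_0$ with $x_1+x_2=0$, and its restriction to $Y'$ is $(x_3,x_4,\dots,x_k)$. In the same way we obtain a cobordism $K_{23}$, whose characters satisfy $x_2+x_3=0$ and restrict to $(x_1,x_4,\dots,x_k)$.

Now consider the closed manifold
\[
S=(U_1\cup_YK_{23})\cup_{Y'}-(U_2\cup_YK_{12}).
\]
A character of $S$ is determined by its restrictions $x\in M_1$ and $y\in M_2$ to the two copies of $Y$. They satisfy
\[
x_2+x_3=0,\qquad y_1+y_2=0,\qquad(x_1,x_4,\dots,x_k)=(y_3,y_4,\dots,y_k).
\]
By Lemma~\ref{lem:characters}(3) we also have $x_1+x_2=0$ and $y_2+y_3=0$. Hence $x=y$, and both vanish by \eqref{eq:M}. So $H_1(S)=0$. As $S$ has Euler characteristic two, it is a homology $4$-sphere containing $Y'$.
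\end{proof}

We can now prove the two remaining theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ``if'' direction follows from \cite[Lemma~1.6]{IM}. For the converse we may assume that $F=S^2$, by applying Proposition~\ref{prop:genus} both to $Y$ and to the space with $e=1$. Suppose that $Y$ embeds and $e\ge2$. By Theorem~\ref{thm:classes} all complementary classes are pairs. By Proposition~\ref{prop:undo}, $Y$ is an expansion of a space $Y'$ which embeds in a homology $4$-sphere. The fractions of $Y'$ are among those of $Y$, so they contain no special triple. The theorem follows by induction on $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
The implication (i)$\Rightarrow$(ii) is trivial. The implication (iii)$\Rightarrow$(i) is due to Issa and McCoy \cite[Section~7]{IM}: for $F=S^2$ the two spaces in (iii) are $S^3$, and both expansion and increasing the genus preserve embeddability.

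Assume (ii). By Proposition~\ref{prop:genus} we may take $F=S^2$. We claim that all complementary classes are pairs. Suppose that $P_1$, say, contains a complementary class with three elements. Then $k\ge3+2(e-2)+1=2e$. So equality holds, and the non-complementary class of $P_1$ is a single index $i$, with $\theta_i=1-\frac1L$. Let
\[
J=\Big\{j:\theta_j\notin\big\{\tfrac1L,1-\tfrac1L\big\}\Big\}.
\]
The values $\theta_j$ in a special triple lie in $[\frac15,\frac12]$, and the presence of such a triple gives $L\ge14$. So by Theorem~\ref{thm:classes}, each complementary class of either partition is contained in $J$ or disjoint from it. Hence $J$ is a non-empty union of complementary classes of $P_1$, and $\sum_{j\in J}\theta_j$ is an integer. It follows that $J$ misses the non-complementary class of $P_2$. So $J$ is also a union of complementary classes of $P_2$. Lemma~\ref{lem:characters}(2) now gives $0\ne\theta_J\in M_1\cap M_2$, contradicting \eqref{eq:M}. This proves the claim.

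If $e\ge2$, then Proposition~\ref{prop:undo} applies, and the resulting space $Y'$ again satisfies (ii) and the inequality $e\ge\frac k2$. By induction $Y$ is an iterated expansion of a space $Y_0$ with $e=1$ and at most two exceptional fibers which embeds in a homology $4$-sphere. The group $H_1(Y_0)$ is cyclic and is the direct sum of two isomorphic groups, so it is trivial. Its order is $\varepsilon(Y_0)$ times the product of the multiplicities, so $Y_0$ is one of the spaces in (iii).
\end{proof}

\end{document}
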